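\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sA}{\mathscr A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
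\newcommand{\bZ}{\mathbf Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Form sums and the unbounded Kasparov product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19K35; Secondary 46L08, 47A07, 58J30}
\keywords{$KK$-theory, Kasparov product, form sum, spectral flow}

\begin{abstract}
We construct unbounded representatives for the interior Kasparov product in a
setting where the connection need not differentiate the operator of the first
cycle. The commutator condition of Kaad and Lesch is replaced by three high
energy estimates, and the operator sum by an indefinite form sum. One estimate
involves a weight and another a positivity constant, and we find the exact
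threshold for both. In particular, the sum may be selfadjoint with compact
resolvent for every coupling constant and still lie in the wrong $KK$-class.

As an application we obtain an index theorem for Dirac--Schr\"odinger operators
whose potentials have varying domains and H\"older continuous resolvents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Robbin and Salamon \cite{RS} expresses the spectral flow of a
differentiable path $A(x)$ of selfadjoint operators as the index of
$\frac d{dx}+A(x)$. The spectral flow is a Kasparov product, so here the product
of two unbounded cycles is obtained by adding their operators.

Kaad and Lesch \cite[Theorem 1.1]{KL}, following Mesland \cite{Mes}, proved a
general theorem of this kind. Let $(X,D_1)$ and $(Y,D_2)$ be unbounded Kasparov
modules for $(A,B)$ and $(B,C)$. On $E=X\hot_BY$ one has the operator
$S=D_1\hot1$ and, after choosing a connection, an operator
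$T=1\otimes_\nabla D_2$. Their theorem says that $S+T$ represents the interior
product if $[S,T]$ is bounded relative to $S$; see also \cite{MR}. The most
general version known to us is due to Lesch and Mesland
\cite[Theorem 7.4]{LM}, who allow $[S,T]$ to be bounded relative to $S$ and $T$
together. Van den Dungen \cite{vdD2} has relaxed and localized the positivity
condition in Kucerovsky's criterion \cite{Kuc}, keeping a domain condition. For
Dirac--Schr\"odinger operators he has also shown that a continuous potential with
fixed domain suffices \cite{vdD1}.

These constructions all need $\sD(S)\cap\sD(T)$ to be dense, and the abstract ones
need $T$ to differentiate $S$. The aim of this paper is to remove both
requirements, and to find out how much must be kept in their place.

All algebras and modules are $\Z_2$-graded and all commutators are graded. We
assume that $A$ is separable and that $B$ and $C$ are $\sigma$-unital. The
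operator $T$ may be any \emph{connection operator} (Definition \ref{d:conn}).
This covers the operators of \cite{KL}, with no assumption on $[S,T]$. We put
\[
\ell(x)=(1+x^2)^{1/2},\qquad F(x)=\frac{x}{\ell(x)},\qquad
h_0(x)=\frac1{1+x^2},\qquad h_1(x)=\frac x{1+x^2}.
\]
On $V=\sD(|S|^{1/2})\cap\sD(|T|^{1/2})$ consider the hermitian form
\[
d(x,y)=\inn{\ell(S)^{1/2}x,F(S)\ell(S)^{1/2}y}
      +\inn{\ell(T)^{1/2}x,F(T)\ell(T)^{1/2}y}.
\]
If $V$ is dense, the \emph{form sum} $D$ of $S$ and $T$ is defined as follows:
$y\in\sD(D)$ and $Dy=z$ if $y\in V$ and $d(x,y)=\inn{x,z}$ for all $x\in V$. This
is a symmetric extension of $S+T$. If $D$ is selfadjoint and $S+T$ is essentially
selfadjoint, then $D$ is the closure of $S+T$.

A \emph{weight} is an even continuous function $w\colon\R\to[1,\infty)$ which is
nondecreasing on $[0,\infty)$. Given a weight $w$ and constants
$K,\kappa,\delta$, we consider three conditions at the energy $\la>0$.
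\begin{enumerate}
\item[(C1)] $\|[h_p(S/\la),h_q(T/\la)]\|\le\delta$ for $p,q\in\{0,1\}$.
\item[(C2)] For all $x\in\sD(S)$,
\[
\inn{Sx,F(T/\la)x}+\inn{F(T/\la)x,Sx}\ge
-\kappa\bigl(\la^{-1}\inn{Sx,Sx}+\la\inn{x,x}\bigr).
\]
\item[(C3)] There is $Q_\la\in\cL(E)$ with
$\|Q_\la-h_0(S/\la)h_0(T/\la)\|\le\delta$, whose range lies in the domains of
$w(S/\la)$ and $w(T/\la)$, such that
\[
\|w(S/\la)Q_\la\|\le K,\qquad \|w(T/\la)Q_\la\|\le K .
\]
\end{enumerate}
The first condition says that the rescaled resolvents almost commute in the graded
sense. The second is a positivity condition; for $\kappa=1$ it is \emph{always}
true, since $\|F(T/\la)\|\le1$. The third says that the high energies of $S$ and
$T$ can be cut off at the same time. The products $ST$ and $TS$ do not occur. Our
main result is the following.

\begin{theorem}\label{t:main}
Let $w$ be a weight with $\int_0^\infty w(x)^{-2}\,dx<\infty$, let $K\ge1$ and let
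$0\le\kappa<1$. There is $\delta>0$, depending only on $w$, $K$ and $\kappa$, with
the following property. Suppose that $T$ is a connection operator and that
\textup{(C1)--(C3)} hold for all large $\la$. Then $V$ is dense, the form sum $D$
is selfadjoint and regular, and $(E,D)$ is an unbounded Kasparov $A$--$C$ module
which represents the interior Kasparov product of $(X,D_1)$ and $(Y,D_2)$.
\end{theorem}

We say that the conditions hold \emph{asymptotically} if, for fixed $w,K,\kappa$
and every $\delta>0$, they hold for all large $\la$. In that case the value of
$\delta$ in the theorem is irrelevant. Under the hypotheses of \cite{KL} or
\cite{LM} they hold asymptotically with $w=\ell$ (Proposition \ref{p:LM}), and
Theorem \ref{t:main} gives the product theorems of those papers. It also applies
to pairs for which $\sD(S)\cap\sD(T)$ is not dense (Example \ref{e:nondense}).

One might hope that no condition is needed at all, and that $S+T$ represents the
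product as soon as it is an unbounded Kasparov module. This is false. Moreover,
the restrictions on $w$ and on $\kappa$ are both optimal.

\begin{theorem}\label{t:sharp}
Each of the following occurs for a pair of odd cycles with $A=C=\C$, $B=C(S^1)$,
$D_2=-i\frac d{dz}$ and the trivial connection.
\begin{enumerate}
\item Let $w$ be any weight such that $w(x)/x$ is nonincreasing for $x>0$ and
$\int_0^\infty w^{-2}=\infty$. Conditions \textup{(C1)--(C3)} hold asymptotically
with this $w$ and $\kappa=\frac12$, but no selfadjoint extension of $S+T$ has
compact resolvent.
\item Conditions \textup{(C1)--(C3)} hold asymptotically with $w=\ell$ and
$\kappa=1$. For every $\mu>0$ the operator $\mu S+T$ is selfadjoint on
$\sD(S)\cap\sD(T)$, has compact resolvent and has index $0$. But the Kasparov
product is a generator of $KK(\C,\C)$.
\end{enumerate}
\end{theorem}

Condition (C1) cannot be omitted either (Remark \ref{r:C1}). We do not determine
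the best value of $\delta$, and we do not claim that the conditions are necessary
for an individual pair.

We now describe the application. Let $D_2$ be a selfadjoint first order elliptic
operator on a closed Riemannian manifold $M$. Let $\{D_1(x)\}_{x\in M}$ be
selfadjoint operators on a separable Hilbert space $H$, with compact resolvents
depending norm continuously on $x$. Put $R_\la(x)=\la(D_1(x)+i\la)^{-1}$ and
\[
\omega(r)=\limsup_{\la\to\infty}\ \sup_{\operatorname{dist}(x,y)\le r/\la}
\|R_\la(x)-R_\la(y)\|.
\]

\begin{theorem}\label{t:DS}
Suppose that $\omega(r)\to0$ as $r\to0$ and that, for some
$\theta\in(\frac12,1]$, one of the following holds.
\begin{enumerate}
\item[(a)] $\|R_\la(x)-R_\la(y)\|\le c\,(\la\operatorname{dist}(x,y))^\theta$ for
all $x,y\in M$ and $\la\ge1$.
\item[(b)] The domain of $|D_1(x)|^\theta$ does not depend on $x$, and the graph
norms are uniformly equivalent.
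\end{enumerate}
Then for all large $\mu$ the form sum realization of $\mu D_1(\cdot)+iD_2$ is
Fredholm, with index $[D_1]\hot_{C(M)}[D_2]$. If $\omega\equiv0$, this holds for
every $\mu>0$.
\end{theorem}

The continuous potentials with fixed domain of \cite{vdD1} satisfy $\omega\equiv0$
and (b) with $\theta=1$. That paper also treats noncompact manifolds, which
Theorem \ref{t:DS} does not.

Several ideas in the proof come from elsewhere. Indefinite form sums go back to
McIntosh \cite{McI} and Nenciu \cite{Nen}. Commutator conditions on resolvents are
classical for sums of sectorial operators \cite{DG,MP}, and $\frac12$ is the
critical exponent in Lions' problem on maximal regularity \cite{ADF}. Our matrix
estimates are in the spirit of the theory of band-dominated operators \cite{RRS}.
Since $\sD(D)$ need not lie in $\sD(S)$, Kucerovsky's criterion is not available.
We identify the class by using asymptotically commuting families, as in
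$E$-theory \cite{CH} and $KE$-theory \cite{Dum,Mey}, together with an Eilenberg
swindle of the kind used for localization algebras \cite{DWW}.

The paper is arranged as follows. Section \ref{s:prelim} introduces connection
operators and a symbol calculus. In Section \ref{s:sum} we prove that the form sum
is selfadjoint and regular, and in Section \ref{s:KK} we compute its class, which
completes the proof of Theorem \ref{t:main}. Section \ref{s:compare} compares our
conditions with the earlier ones. Theorem \ref{t:DS} is proved in Section
\ref{s:DS} and Theorem \ref{t:sharp} in Section \ref{s:sharp}.

\section{Connection operators and symbols}\label{s:prelim}

We refer to \cite{Lan} for Hilbert modules and to \cite{Bla} for $KK$-theory. The
dense graded $*$-subalgebra of $A$ which has bounded commutators with $D_1$ is
denoted by $\sA$. For $x\in X$ let $L_x\colon Y\to E$ be the map
$y\mapsto x\otimes y$.

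\subsection{Connection operators}

\begin{dfn}\label{d:conn}
A \emph{connection operator} is an odd selfadjoint regular operator $T$ on $E$ with
two properties.
\begin{enumerate}
\item Each $a\in\sA$ preserves $\sD(T)$, and $[T,a]$ is bounded.
\item For a set of homogeneous $x$ with dense span in $X$, the map $L_x$ sends
$\sD(D_2)$ into $\sD(T)$, and $TL_x-(-1)^{\deg x}L_xD_2$ extends to an adjointable
operator.
\end{enumerate}
\end{dfn}

Odd cycles over trivially graded algebras are included by the usual doubling. Put
\[
\gamma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
If $S_0=D_1\otimes1$ and $T_0=1\otimes_\nabla D_2$ are the ungraded operators, then
$S=S_0\gamma_1$ and $T=T_0\gamma_2$, and $S+T$ is the operator
$D_1\times_\nabla D_2$ of \cite{KL}. Graded commutators of functions of $S$ and $T$
become ordinary commutators of functions of $S_0$ and $T_0$. By
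\cite[Theorem 5.4]{KL}, the first three conditions in \cite[Definition 6.3]{KL}
make $T$ a connection operator. The fourth one is the commutator condition that we
are replacing.

We shall use twice the formula
\begin{equation}\label{eq:int}
F(x)=\frac1\pi\int_0^\infty\sum_\pm\bigl(x\pm i\ell(u)\bigr)^{-1}\,du .
\end{equation}

\begin{lemma}\label{l:comm}
Let $T$ be any odd selfadjoint regular operator. Let $b=b^*$ be a homogeneous
adjointable operator which preserves $\sD(T)$. If $\|[T,b](T+i)^{-1}\|\le\eps$, then
$\|[F(T),b]\|\le\eps$.
\end{lemma}

\begin{proof}
The operator $[T,b]$ is symmetric or skew-symmetric. By the interpolation
inequality \cite[Lemma 7.7]{LM}, $Z=\ell(T)^{-1/2}[T,b]\ell(T)^{-1/2}$ has norm at
most $\|[T,b]\ell(T)^{-1}\|\le\eps$. With $\sigma=(-1)^{\deg b}$, \eqref{eq:int}
gives
\[
[F(T),b]=-\frac1\pi\int_0^\infty\sum_\pm
\frac{\ell(T)^{1/2}}{T\pm i\ell(u)}\;Z\;\frac{\ell(T)^{1/2}}{\sigma T\pm i\ell(u)}\,du
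\]
in the sense of forms. Now apply the Cauchy--Schwarz inequality and the identity
$\int_0^\infty\ell(x)|x\pm i\ell(u)|^{-2}du=\pi/2$.
\end{proof}

The next lemma is well known, compare \cite[Proposition 14]{Kuc}.

\begin{lemma}\label{l:conn}
If $T$ is a connection operator, then $F(T)$ is an $F(D_2)$-connection in the sense
of \cite[\S18.3]{Bla}. For $k\in\cK(X)$ and $f\in C_0(\R)$ the operators
$(k\hot1)f(T)$ and $[F(T),k\hot1]$ are compact.
\end{lemma}

\begin{proof}
Let $x$ be as in Definition \ref{d:conn}, let $\sigma=(-1)^{\deg x}$ and let $Z$
be the extension of $TL_x-\sigma L_xD_2$. For $b\in B$ and real $v\ne0$,
\[
(T+iv)^{-1}L_xb-L_x(\sigma D_2+iv)^{-1}b=-(T+iv)^{-1}Z(\sigma D_2+iv)^{-1}b .
\]
The right hand side is compact with norm $O(v^{-2})$. Hence $(T\pm i)^{-1}L_{xb}$
is compact, and by \eqref{eq:int} so is $(F(T)L_x-\sigma L_xF(D_2))b$. The
assertions follow, since $[F(D_2),b]$ is compact, the elements $xb$ have dense span
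in $X$, and the operators $L_xL_y^*$ have dense span in $\cK(X)\hot1$.
\end{proof}

\subsection{Symbols}

We prove Theorem \ref{t:main} by contradiction. If it fails for some $w,K,\kappa$,
there is for each $n$ a counterexample with $\delta=1/n$. Dividing $D_1$, $D_2$ and
$T$ by a large constant does not affect the conclusion, so we may assume that
(C1)--(C3) hold for all $\la\ge1$.

\begin{conv}\label{conv}
Until the end of Section \ref{s:KK} we fix a sequence of data satisfying
(C1)--(C3) for all $\la\ge1$, with fixed $w,K,\kappa$ as in Theorem \ref{t:main} and
$\delta=1/n$. We shall show that the conclusion of the theorem holds for all large
$n$. The index $n$ is suppressed. Constants $c$ do not depend on $n$. We write
$Z\approx Z'$ if $\|Z-Z'\|\to0$ as $n\to\infty$, uniformly in the scale parameter
($\la$, $t$ or $2^j$).
\end{conv}

Let $\fS=C_0(\R)\hot C_0(\R)$, where $C_0(\R)$ is graded by parity. For
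$(s,\tau)\in\R^2$ put
\[
\mathsf s=s\gamma_1,\qquad\mathsf t=\tau\gamma_2,\qquad\mathsf d=\mathsf s+\mathsf t,
\qquad\text{so that }\ \mathsf d^2=s^2+\tau^2 .
\]
The map $f_1\hot f_2\mapsto f_1(\mathsf s)f_2(\mathsf t)$ identifies $\fS$ with the
algebra of those $b\in C_0(\R^2,M_2(\C))$ for which
$b(-s,\tau)=\gamma_2b(s,\tau)\gamma_2$ and $b(s,-\tau)=\gamma_1b(s,\tau)\gamma_1$.
Its irreducible representations are subrepresentations of point evaluations.

The functions $h_0,h_1$ generate $C_0(\R)$. By (C1) there is therefore a
$*$-homomorphism
\[
\Phi\colon\fS\longrightarrow
\prod_nC_b\bigl([1,\infty),\cL(E)\bigr)\Big/\bigoplus_nC_b\bigl([1,\infty),\cL(E)\bigr)
\]
which sends $f_1(\mathsf s)f_2(\mathsf t)$ to the class of
$\la\mapsto f_1(S/\la)f_2(T/\la)$. Since $\fS$ is separable and nuclear, $\Phi$ has
a linear contractive lift $b\mapsto(\Op_\la(b))_\la$ by the Choi--Effros theorem
\cite{CE}. For fixed $R\ge1$ we have
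\begin{equation}\label{eq:calc}
\Op_\la(b)\Op_\la(b')\approx\Op_\la(bb'),\qquad
\Op_{R\la}(b)\approx\Op_\la\bigl(b(\cdot/R)\bigr).
\end{equation}
For the second relation, note that both sides define $*$-homomorphisms which agree
on generators. As $\Op_\la$ is a linear contraction, both relations are uniform on
compact sets of symbols.

\section{Selfadjointness and regularity of the form sum}\label{s:sum}

We decompose $V$ dyadically. The form $d$ then becomes a matrix which is
concentrated near the diagonal, and we invert it by means of its symbol.

\subsection{Almost banded matrices}

Let $\cH=\ell^2(\{0,1,2,\dots\},E)$. A bounded sequence of adjointable operators
$M=(M_{jk})$ on $\cH$ is \emph{almost banded} if it is a limit, uniformly in $n$, of
bounded sequences of band matrices whose width does not depend on $n$. These
sequences form a $C^*$-algebra. We say that $M$ has the \emph{symbol} $m=(m_{jk})$,
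with $m_{jk}\in\fS$, if for each fixed $r\in\Z$ the functions
$m_{j,j+r}(2^j\,\cdot)$ form a relatively compact subset of $\fS$ and
\[
M_{j,j+r}\approx\Op_{2^j}\bigl(m_{j,j+r}(2^j\,\cdot)\bigr).
\]

Call $\alpha\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous,
$\alpha(0)=0$, and $\sum_{j\in\Z}\alpha(2^jx)^2$ converges uniformly for
$x\in[1,2]$. We have $x\,w(x)^{-2}\le2\int_{x/2}^xw^{-2}$. Hence the hypothesis on
$w$ implies that
\begin{equation}\label{eq:adm}
\alpha_0(x)=x^{1/2}/w(x)\ \text{ is admissible.}
\end{equation}
In particular $\alpha_0(x)\to0$ as $x\to\infty$. This is the only way in which the
integrability of $w^{-2}$ is used.

\begin{lemma}\label{l:band}
\begin{enumerate}
\item If $M$ and $M'$ are almost banded and have the same symbol, then
$M\approx M'$.
\item Let $M,M'$ be almost banded with symbols $m,m'$. Suppose that
$\|M_{jl}\|+\|m_{jl}\|\le c\,2^{-|j-l|/2}$ and $\|m'_{lk}\|\le c$. Then $MM'$ has
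the symbol $mm'$.
\item Let $a_{jk}\in C_b(\R)$ satisfy
$|a_{jk}(x)|\le\alpha(2^{-j}|x|)\beta(2^{-k}|x|)$, with $\alpha,\beta$ admissible.
Then $(a_{jk}(S))$ and $(a_{jk}(T))$ are almost banded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N=M-M'$ and $u_\phi=\diag(e^{ij\phi})$. The function
$\phi\mapsto u_\phi Nu_\phi^*$ is continuous uniformly in $n$. So its Fej\'er means
at $\phi=0$ converge to $N$ uniformly in $n$. Each of them is a finite linear
combination of diagonals of $N$, and each diagonal tends to $0$.

(2) The series $\sum_lM_{jl}M'_{lk}$ and $\sum_lm_{jl}m'_{lk}$ converge uniformly
when they are ordered by $|l-j|$. Apply \eqref{eq:calc} to the terms.

(3) Let $2^i\le|x|<2^{i+1}$. If $|j-k|>2L$, then $|j-i|>L$ or $|k-i|>L$. Thus the
scalar matrix $(a_{jk}(x))$ has bounded Hilbert--Schmidt norm, and the
Hilbert--Schmidt norm of its part outside the band $|j-k|\le2L$ tends to $0$ as
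$L\to\infty$, uniformly in $x$. By functional calculus, the band truncations of
$(a_{jk}(S))$ and $(a_{jk}(T))$ are uniformly Cauchy.
\end{proof}

\subsection{A decomposition of the form domain}

Fix an even continuous function $0\le\chi\le1$ which equals $1$ on $[-1,1]$ and
vanishes outside $(-2,2)$. Put $g=1-\chi$, $S_j=2^{-j}S$, $T_j=2^{-j}T$ and
$q_j=\chi(2^{-j}s)\chi(2^{-j}\tau)\in\fS$. For $j\ge0$ let
\[
J_j=Q_{2^j}\,(\chi/h_0)(T_j)\,(\chi/h_0)(S_j).
\]
By (C1) and (C3),
\begin{equation}\label{eq:J}
J_j\approx\chi(S_j)\chi(T_j)\approx\Op_{2^j}(q_0),\qquad
J_j=w(S_j)^{-1}U_j=w(T_j)^{-1}U_j',
\end{equation}
where $\|U_j\|,\|U_j'\|\le c$. The operator $U_j=w(S_j)J_j$ is adjointable, because
it is bounded and has the densely defined adjoint $J_j^*w(S_j)$. The same holds for
$U_j'$.

The map $\iota x=(\ell(S)^{1/2}x,\ell(T)^{1/2}x)$ embeds $V$ as a closed submodule
of $E^2$. We give $V$ the inner product $\inn{\iota x,\iota y}$. Define
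\[
\Sigma y=\sum_{k\ge0}2^{-k/2}J_ky_k,\qquad y\in\cH .
\]
By \eqref{eq:adm} the series $\sum_k2^{-k}\ell(x)w(2^{-k}x)^{-2}$ converges locally
uniformly, and its sum is bounded. Together with \eqref{eq:J} this shows that
$\Sigma$ maps $\cH$ into $V$, and that $\iota\Sigma\colon\cH\to E^2$ is adjointable
with norm at most $c$.

In the other direction, define $\Gamma^0,\Gamma^1,\Gamma^2\colon V\to\cH$ by
\[
\Gamma^0x=(x,0,0,\dots),\qquad\Gamma^1x=\bigl(2^{j/2}g(S_j)x\bigr)_j,\qquad
\Gamma^2x=\bigl(2^{j/2}g(T_j)x\bigr)_j .
\]
Since $\ell(x)/4\le1+\sum_{j\ge0}2^jg(2^{-j}x)^2\le3\ell(x)$, each $\Gamma^p$ is the
composition of $\iota$ with an adjointable operator of norm at most $c$, and
\begin{equation}\label{eq:norm}
\|x\|_V\le c\sum_p\|\Gamma^px\| .
\end{equation}

The entries of $\Gamma^1\Sigma$ are $2^{(j-k)/2}g(S_j)w(S_k)^{-1}U_k$. Apply Lemma
\ref{l:band}(3) with the admissible functions $g(x)x^{-1/2}$ and $\alpha_0$. It
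shows that $\Gamma^1\Sigma$ is almost banded, and so is its strictly lower
triangular part. The same is true of $\Gamma^2\Sigma$, and clearly $\Gamma^0\Sigma$
is almost banded. By \eqref{eq:J} and \eqref{eq:calc}, the symbol of
$\Gamma^p\Sigma$ is
\begin{equation}\label{eq:symG}
\bigl(e^p_j\,2^{-k/2}q_k\bigr)_{j,k},
\end{equation}
where $e^0=(1,0,0,\dots)$, $e^1_j=2^{j/2}g(2^{-j}s)$ and
$e^2_j=2^{j/2}g(2^{-j}\tau)$.

\begin{prop}\label{p:frame}
For large $n$ the module $V$ is dense in $E$, and there is an adjointable operator
$\Theta\colon E^2\to\cH$ with $\|\Theta\|\le c$ and $\Sigma\Theta\iota x=x$ for all
$x\in V$.
\end{prop}

\begin{proof}
Put $\Delta_j=\chi(S_j)\chi(T_j)-J_j$. For large $n$ we have
$\|\Delta_j\|\le\frac12$ for all $j$. Since $J_jE\subset V$ and
$\chi(S_j)\chi(T_j)\to1$ strongly, every unit vector has distance at most $\frac12$
from $V$. Thus $V$ is dense.

Given $x\in V$, let $x_0=x$ and $x_{j+1}=(1-J_j)x_j$, so that
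$x_j=x-\sum_{k<j}J_kx_k$. Write $1-J_j=\Delta_j+P_j$ with
$P_j=g(S_j)+\chi(S_j)g(T_j)$. The sequence $y_j=2^{j/2}x_j$ satisfies $y_0=x$ and
\[
2^{-1/2}y_{j+1}=2^{j/2}P_jx+\Delta_jy_j-\sum_{k<j}2^{(j-k)/2}P_jJ_ky_k .
\]
This is an equation $y=W\iota x+Ny$. Here $W\colon E^2\to\cH$ is built from the
$\Gamma^p$ and is adjointable with $\|W\|\le c$, while $N$ is strictly lower
triangular. Up to bounded factors, $N$ is the sum of $\diag(\Delta_j)$ and the
strictly lower triangular parts of $\Gamma^1\Sigma$ and $\Gamma^2\Sigma$. These
parts have symbol zero, since $e^1_jq_k=e^2_jq_k=0$ for $k<j$. Lemma
\ref{l:band}(1) gives $N\approx0$.

For large $n$ put $\Theta=(1-N)^{-1}W$. A triangular recursion has only one
solution, so $y=\Theta\iota x\in\cH$. In particular $x_j\to0$, which means that
$\Sigma y=x$.
\end{proof}

From now on $n$ is large. The adjointable idempotent $\iota\Sigma\Theta$ has range
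$\iota V$, so $\iota V$ is orthogonally complemented \cite[Theorem 3.2]{Lan}. It
follows that $\iota$, $\Sigma\colon\cH\to V$ and the inclusion $I\colon V\to E$ are
adjointable. Moreover \emph{$I^*$ has dense range}. Indeed, $\iota^*$ is onto, and
\[
\iota^*(u,v)=I^*\bigl(\ell(S)^{1/2}u+\ell(T)^{1/2}v\bigr)
\]
for $(u,v)$ in the dense submodule $\sD(|S|^{1/2})\oplus\sD(|T|^{1/2})$.

\subsection{The parametrix}

\begin{prop}\label{p:sum}
For large $n$ the form sum $D$ is odd, selfadjoint and regular, and $(D\pm i)^{-1}$
maps $E$ boundedly into $V$. For $f\in C_0(\R)$ we have, uniformly in $t\ge1$,
\begin{equation}\label{eq:res}
f(D/t)\approx\Op_t\bigl(f(\mathsf d)\bigr).
\end{equation}
\end{prop}

\begin{proof}
The form $d(x,y)\pm i\inn{x,y}$ is represented on $V$ by
\[
D_\pm=\iota^*\bigl(F(S)\oplus F(T)\bigr)\iota\pm iI^*I\in\cL(V),\qquad D_-=D_+^* .
\]
The matrix $\Xi=\Sigma^*D_\pm\Sigma$ has the entries
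\[
\Xi_{lk}=2^{-(l+k)/2}\Bigl(U_l^*\frac{S}{w(S_l)w(S_k)}U_k
+U_l'^*\frac T{w(T_l)w(T_k)}U_k'\pm iJ_l^*J_k\Bigr).
\]
The first two terms are almost banded by Lemma \ref{l:band}(3) with
$\alpha=\beta=\alpha_0$. The third is almost banded because its entries are
absolutely summable. We claim that $\Xi$ has the symbol
\[
\xi_{lk}=2^{-(l+k)/2}\,q_l\,(\mathsf d\pm i)\,q_k .
\]
Fix $r=k-l$ and $R\ge2$, and insert $1=\chi(S_l/R)+g(S_l/R)$ in the first term. The
part containing $g$ has norm at most
$c\sup_{x\ge R}\alpha_0(x)\alpha_0(2^{-r}x)$, which tends to $0$ as $R\to\infty$.
The other part is
\[
2^{-r/2}J_l^*\,S_l\chi(S_l/R)\,J_k\approx\Op_{2^l}\bigl(2^{-r/2}q_0\,\mathsf s\,q_r\bigr).
\]
The second term is treated in the same way, and the third directly by
\eqref{eq:calc}. This proves the claim.

Put $\psi_0=q_{-1}$ and $\psi_l=q_{l-1}-q_{l-2}$ for $l\ge1$. Then
$\sum_l\psi_l=1$ and $\psi_lq_l=\psi_l$. For $l\ge1$ the function $\psi_l$ is
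supported where $2^{l-2}\le\max(|s|,|\tau|)\le2^l$. Define
\[
\pi^p_{jl}=2^{l/2}e^p_j\,\psi_l\,(\mathsf d\pm i)^{-1},\qquad
\Pi^p_{jl}=\Op_{2^j}\bigl(\pi^p_{jl}(2^j\,\cdot)\bigr).
\]
These entries vanish for $l<j$ and have norm at most $4\cdot2^{-(l-j)/2}$. For
$p=1,2$ they vanish for $l=j$ as well. For fixed $r\ge1$,
\[
\pi^p_{j,j+r}(2^j\,\cdot)=2^{r/2}e^p_0\,\psi_r\,(\mathsf d\pm2^{-j}i)^{-1}
\qquad(p=1,2)
\]
converges in $\fS$ as $j\to\infty$. Thus $\Pi^p$ is almost banded with symbol
$\pi^p$. We compute
\[
\sum_l\pi^p_{jl}\,\xi_{lk}=e^p_j\sum_l\psi_lq_l\,2^{-k/2}q_k=e^p_j\,2^{-k/2}q_k ,
\]
which is \eqref{eq:symG}. By Lemma \ref{l:band}(1) and (2),
$\Gamma^p\Sigma\approx\Pi^p\Sigma^*D_\pm\Sigma$. Composing with $\Theta\iota$ gives
\begin{equation}\label{eq:para}
\Gamma^p\approx\Pi^p\Sigma^*D_\pm\qquad\text{as operators }V\to\cH .
\end{equation}
With \eqref{eq:norm} we obtain $\|x\|_V\le c\|D_\pm x\|_V$ for large $n$. So $D_+$
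and its adjoint are bounded below. Hence both are invertible
\cite[Theorem 3.2]{Lan}, with inverses of norm at most $c$.

By the definition of $D$, the operator $D\pm i$ is therefore a bijection onto $E$
with inverse $ID_\pm^{-1}I^*$. Since $I$ and $I^*$ have dense range, $D$ is densely
defined. It is closed and symmetric, and thus selfadjoint and regular
\cite[Lemma 9.8]{Lan}. It is odd because $S$ and $T$ are.

Finally, take the zeroth component of \eqref{eq:para} for $p=0$ and compose with
$D_\pm^{-1}I^*$. Since $\Sigma^*I^*z=(2^{-l/2}J_l^*z)_l$, this yields
\[
(D\pm i)^{-1}\approx\sum_l2^{-l/2}\Pi^0_{0l}J_l^*
\approx\sum_l\Op_1\bigl(\psi_l(\mathsf d\pm i)^{-1}q_l\bigr)
=\Op_1\bigl((\mathsf d\pm i)^{-1}\bigr).
\]
The terms of both series are $O(2^{-l})$. For any choice of numbers $t_n\ge1$, the
pairs $(S/t_n,T/t_n)$ again satisfy Convention \ref{conv}, with $\Op_{t_n\la}$ in
place of $\Op_\la$. Their form sums are $D/t_n$. Hence \eqref{eq:res} holds
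uniformly in $t$ for $f(x)=(x\pm i)^{-1}$, and these functions generate $C_0(\R)$.
\end{proof}

\section{The form sum and the interior Kasparov product}\label{s:KK}

\begin{prop}\label{p:cycle}
For large $n$, $(E,D)$ is an unbounded Kasparov $A$--$C$ module.
\end{prop}

\begin{proof}
Let $a\in\sA$ be homogeneous. The function $\ell(x)^{1/2}$ is a constant multiple
of
\[
\int_0^\infty u^{-3/4}\bigl(1-u(\ell(x)^2+u)^{-1}\bigr)\,du ,
\]
and $\|[(\ell(S)^2+u)^{-1},a]\|\le2(1+u)^{-3/2}\|[S,a]\|$. So $[\ell(S)^{1/2},a]$ is
bounded, and likewise for $T$. Therefore $a$ preserves $V$, and
\[
d(x,ay)-(-1)^{\deg a}d(a^*x,y)=\inn{x,([S,a]+[T,a])y}\qquad(x,y\in V).
\]
Here the identities for $S$ and for $T$ are checked separately, on the cores
$\sD(S)$ and $\sD(T)$. It follows that $a$ preserves $\sD(D)$ and that
$[D,a]=[S,a]+[T,a]$.

For $x\in V$ we have $\|x-\chi(S_j)\chi(T_j)x\|\le2^{1-j/2}\|x\|_V$. Hence
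$a(D+i)^{-1}$ is the norm limit of the operators $a\chi(S_j)\chi(T_j)(D+i)^{-1}$.
These are compact by Lemma \ref{l:conn}, because $a\chi(S_j)\in\cK(X)\hot1$.
\end{proof}

\subsection{Asymptotically invertible families}

For a countably generated Hilbert $A$--$C$ bimodule $E'$, let $\fB$ be the algebra
of bounded $*$-strongly continuous functions $[1,\infty)\to\cL(E')$. It contains the
ideals
\[
\fK=C_b\bigl([1,\infty),\cK(E')\bigr),\qquad
\fN=\{\bZ:\|\bZ(t)\|\to0\text{ as }t\to\infty\},\qquad\fJ=\fK\cap\fN ,
\]
and it is the multiplier algebra of $\fJ=C_0([1,\infty),\cK(E'))$.

\begin{lemma}\label{l:swindle}
Let $\bZ\in\fB$ be odd and selfadjoint, with $[\bZ,a]\in\fJ$ and
$a(\bZ^2-1)\in\fK$ for all $a\in A$. If $\bZ$ is invertible modulo $\fN$, then
$(E',\bZ(1))$ has class zero in $KK(A,C)$.
\end{lemma}

\begin{proof}
Choose an odd continuous function $\phi$ with $\phi(1)=1$, such that $\phi^2=1$ on
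the spectrum of $\bZ$ modulo $\fN$. Put $\bZ'=\phi(\bZ)$. Then $a(\bZ'-\bZ)\in\fK$,
so $\bZ'(1)$ and $\bZ(1)$ define the same class. Moreover $[\bZ',a]$ and
$a(\bZ'^2-1)$ lie in $\fJ$. It follows that
\[
[0,1]\ni u\longmapsto\bigoplus_{m\ge1}\bZ'(m+u)
\]
is a Kasparov $A$--$C([0,1],C)$ module. Its value at $u=0$ is the direct sum of
$\bZ'(1)$ and its value at $u=1$. Hence $[\bZ'(1)]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

It remains to compute the class of $D$ for large $n$.

\smallskip
\emph{Step 1: a family of Kasparov products.} Fix $n$ and take $E'=E$. Put
\begin{gather*}
\bF_1(t)=F(S/t),\qquad\bF_2(t)=F(T/t),\qquad\bF(t)=F(D/t),\\
\bv=(1-\bF_1^2)^{1/4},\qquad\br=(1-\bF^2)^{1/2}.
\end{gather*}
These functions are norm continuous. By Lemma \ref{l:comm} their commutators with
$A$ lie in $\fN$.

Let $\mathfrak L$ and $\mathfrak L_0$ be the images in $\fB$ of
$C_b([1,\infty),\cK(X))$ and $C_0([1,\infty),\cK(X))$. Put
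$A_1=\mathfrak L_0+\fJ$. Let $A_2$ be the $C^*$-algebra generated by $1-\bF_2^2$,
$[\bF_1,\bF_2]$ and $[\bF_2,A]$. Let $\Delta$ be the span of $\bF_1$, $\bF_2$ and
$A$. Then $A_1$ is $\sigma$-unital, and $A_2$ and $\Delta$ are separable. Lemma
\ref{l:conn} gives $[\Delta,A_1]\subset A_1$. It also gives $A_1A_2\subset\fJ$,
since for $k\in\mathfrak L_0$ and $z\in\{\bF_1\}\cup A$ we have
$k[z,\bF_2]=[kz,\bF_2]\pm[k,\bF_2]z$. Kasparov's technical theorem
\cite[Theorem 14.6.2]{Bla} now provides even $\bM,\bN\ge0$ in $\fB$ with
\begin{equation}\label{eq:KTT}
\bM+\bN=1,\qquad\bM A_1\subset\fJ,\qquad\bN A_2\subset\fJ,\qquad
[\bM,\Delta]\subset\fJ .
\end{equation}
Multiplying by cut-off functions of $t$ shows that $\bM\mathfrak L\subset\fK$.

The elements $[\bF_1,a]$, $a\bv$ and $\bv a$ belong to $\mathfrak L$. So
$\bG_0=\bM^{1/2}\bF_1+\bN^{1/2}\bF_2$ satisfies $[\bG_0,a]\in\fK$ and
$a(\bG_0^2-1)\in\fK$. By Lemma \ref{l:conn}, $\bG_0(1)$ is an $F(D_2)$-connection,
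and $[\bF_1,\bG_0]\equiv2\bM^{1/2}\bF_1^2\ge0$ modulo $\fK$. Thus $\bG_0(1)$ is a
Kasparov product of $F(D_1)$ and $F(D_2)$ \cite[\S18.4]{Bla}.

We shall use the selfadjoint element
\[
\bG=\bM^{1/4}\bigl(\bF_1+\bv\bF_2\bv\bigr)\bM^{1/4}+\bN^{1/4}\bF_2\bN^{1/4}.
\]
Both $a(\bG-\bG_0)$ and $(\bG-\bG_0)a$ lie in $\fK$. Hence $\bG(1)$ also represents
the product, and $[\bG,a]$ and $a(\bG^2-1)$ lie in $\fK$. In addition
$[\bG,a]\in\fN$.

\smallskip
\emph{Step 2: the difference of the two classes.} Let $E^{\rm op}$ be $E$ with the
opposite grading and with $A$ acting through its grading automorphism. On
$E'=E\oplus E^{\rm op}$ put
\[
\bZ=\begin{pmatrix}\bF&\br\\ \br&-\bG\end{pmatrix}.
\]
We have $a\br\in\fK$ by Proposition \ref{p:cycle}. Thus $[\bZ,a]\in\fJ$ and
$a(\bZ^2-1)\in\fK$, and the class of $\bZ(1)$ is $[D]-[D_1]\hot_B[D_2]$. By Lemma
\ref{l:swindle} it suffices to prove that $\bZ$ is invertible modulo $\fN$ for large
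$n$. For this it is enough to show that $\bZ$ is invertible in $M_2(\mathfrak Q)$,
where
\[
\mathfrak Q=\prod_n(\fB/\fN)\Big/\bigoplus_n(\fB/\fN)
\]
is formed with $E'=E$. We work in $\mathfrak Q$ from now on, and regard $\Phi$ as a
homomorphism into $\mathfrak Q$. Put $\fI=\Phi(\fS)$.

The elements $\bF_1$ and $\bF_2$ multiply $\fI$ into itself. They act as the
functions $F(\mathsf s)$ and $F(\mathsf t)$. By \eqref{eq:res}, $\br\in\fI$ and
$\bF\,\Phi(h_0(\mathsf d))=\Phi((Fh_0)(\mathsf d))$. Since $h_0(\mathsf d)\fS$ is
dense in $\fS$, the element $\bF$ acts on $\fI$ as $F(\mathsf d)$. By
\eqref{eq:KTT}, $\bN(1-\bF_2^2)=0$. Since $h_0(\mathsf t)\fS$ is dense in $\fS$, the
element $\bM$ acts on $\fI$ as $1$. All entries of $\bZ$ therefore lie in the
idealizer $\mathfrak C$ of $\fI$ in $\mathfrak Q$.

Recall that a selfadjoint element of a unital $C^*$-algebra which is not invertible
has a nonzero null vector in some irreducible representation.

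\smallskip
\emph{Step 3: $\bG$ is invertible modulo $\fI$.} The algebra
$C^*(1,\bF_1,\bF_2,\bM)$ contains $\fI$, and $\bM$ is central in it. Take an
irreducible representation which vanishes on $\fI$. Denote the images of
$\bF_1,\bF_2,\bv,\bG$ by $F_1,F_2,v,G$. The image of $\bM$ is a scalar $m\in[0,1]$.

If $m<1$, then $F_2^2=1$ and $F_1F_2+F_2F_1=0$ by \eqref{eq:KTT}. Hence
\[
G^2=mF_1^2+\bigl(m^{1/2}v^2+(1-m)^{1/2}\bigr)^2\ge m(F_1^2+v^4)+1-m=1 .
\]

If $m=1$, then $G=F_1+vF_2v$. Condition (C2) says that
$F_1F_2v^2+v^2F_2F_1\ge-\kappa$. Also $v^2(1-F_2^2)v^2=0$, as this element comes
from $\fI$. Therefore
\begin{equation}\label{eq:pos}
(F_1+F_2v^2)^*(F_1+F_2v^2)\ge F_1^2+v^4-\kappa=1-\kappa>0 .
\end{equation}
Suppose that $G\xi=0$, that is $F_1\xi=-vF_2v\xi$. Put $\zeta=v^3\xi-F_1F_2v\xi$.
Then $v\zeta=v^4\xi+F_1^2\xi=\xi$, and
\[
F_1\zeta=-v^4F_2v\xi-(1-v^4)F_2v\xi=-F_2v^2\zeta .
\]
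By \eqref{eq:pos} we get $\zeta=0$, and so $\xi=0$.

\smallskip
\emph{Step 4: $\bZ$ is invertible.} Let $\pi$ be an irreducible representation of
$\mathfrak C$. If $\pi(\fI)=0$, then $\pi(\br)=0$ and $\pi(\bF)^2=1$. In this case
$\pi(\bZ)$ is invertible by Step 3.

Otherwise $\pi\circ\Phi$ is contained in the evaluation at a point $(s,\tau)$. There
$\br$ is a positive number $r$, and
\[
\pi(\bF)=r(\mathsf s+\mathsf t),\qquad
\pi(\bG)=\ell(s)^{-1}\bigl(\mathsf s+\ell(\tau)^{-1}\mathsf t\bigr).
\]
These two matrices have a nonnegative anticommutator. If $\pi(\bZ)(\xi,\eta)=0$,
then $r\eta=-\pi(\bF)\xi$ and $r^2\xi+\pi(\bG)\pi(\bF)\xi=0$. Pairing with $\xi$ and
taking real parts gives $\xi=0$, and then $\eta=0$.

Thus $\bZ$ is invertible in $M_2(\mathfrak Q)$. The conclusion of Theorem
\ref{t:main} holds for all large $n$, and the theorem is proved. \qed

\section{Comparison with the commutator conditions}\label{s:compare}

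We now drop Convention \ref{conv}. In practice (C1) and (C2) can often be checked
together by means of
\[
\eps(\la)=\max_{p=0,1}\|[h_p(S/\la),F(T/\la)]\| .
\]

\begin{lemma}\label{l:eps}
For each $\delta>0$ there is a universal $\eps>0$ such that $\eps(\la)\le\eps$
implies \textup{(C1)}, and \textup{(C2)} with $\kappa=\frac12$, at the energy $\la$.
\end{lemma}

\begin{proof}
The function $h_q$ is a uniform limit of polynomials in $F$ of parity $q$. This
gives (C1). Put $F_1=F(S/\la)$, $F_2=F(T/\la)$ and $v^2=h_0(S/\la)^{1/2}$. Condition
(C2) is a lower bound for
\[
F_1F_2v^2+v^2F_2F_1=[h_1(S/\la),F_2]+F_1[F_2,v^2]-[F_2,v^2]F_1 .
\]
The right hand side is small in norm, again by polynomial approximation.
\end{proof}

Suppose that $(S,T)$ is \emph{weakly anticommuting} in the sense of
\cite[Definition 2.1]{LM}. Let $\mathscr F$ be the set of those
$x\in\sD(S)\cap\sD(T)$ for which $Sx\in\sD(T)$ and $Tx\in\sD(S)$. Then
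\begin{equation}\label{eq:LM}
\|[S,T]x\|\le c\,(\|x\|+\|Sx\|+\|Tx\|)\qquad(x\in\mathscr F).
\end{equation}
By \cite[Theorem 2.6]{LM}, $(S\pm i\la)^{-1}\sD(T)=\mathscr F$ for large $\la$, and
$S+T$ is selfadjoint and regular on $\sD(S)\cap\sD(T)$. The commutator condition of
\cite{KL} implies weak anticommutativity \cite[Proposition 2.3 and \S2.4]{LM}.

\begin{prop}\label{p:LM}
If $(S,T)$ is weakly anticommuting, then \textup{(C1)--(C3)} hold asymptotically
with $w=\ell$ and $\kappa=\frac12$, and $D=S+T$.
\end{prop}

\begin{proof}
Let $y\in\sD(T)$, $\mu=\pm\la$ and $x=(S+i\mu)^{-1}y$. Then
\[
Tx=(i\mu-S)^{-1}\bigl(Ty-[S,T]x\bigr).
\]
Insert this in \eqref{eq:LM}. For large $\la$ the term $c\la^{-1}\|[S,T]x\|$ can be
absorbed, and we obtain $\|[S,T]x\|\le c'\la^{-1}\|(T+i\la)y\|$. Since
$[T,(S+i\mu)^{-1}]y=-(i\mu-S)^{-1}[S,T]x$, it follows that
\[
\|[T,h_p(S/\la)](T+i\la)^{-1}\|=O(1/\la),\qquad p=0,1 .
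\]
Lemma \ref{l:comm} now gives $\eps(\la)=O(1/\la)$, so Lemma \ref{l:eps} applies. The
same estimate shows that $\la^{-1}TQ_\la$ is uniformly bounded for
$Q_\la=h_0(S/\la)h_0(T/\la)$. This is (C3). Finally, $D$ is a symmetric extension of
the selfadjoint operator $S+T$.
\end{proof}

This recovers \cite[Theorem 7.4]{LM}. It also recovers \cite[Theorem 1.1]{KL}, since
a change of connection there is a bounded selfadjoint perturbation of $T$.

\section{Application: Dirac--Schr\"odinger operators on closed manifolds}\label{s:DS}

In the situation of Theorem \ref{t:DS}, the family $\{\mu D_1(x)\}$ defines an odd
unbounded Kasparov $\C$--$C(M)$ module on $X=C(M,H)$. Its class does not depend on
$\mu>0$. We take $S_0=\mu D_1(\cdot)$ and $T_0=1\otimes D_2$. The \emph{form sum
realization} of $\mu D_1(\cdot)+iD_2$ is the lower left corner of $D$.

\begin{proof}[Proof of Theorem \ref{t:DS}]
Let $b=h_p(S_0/\la)$. Up to sign, this is the real or the imaginary part of
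$R_{\la/\mu}(\cdot)$. Let $m(r)$ be the supremum of $\|b(x)-b(y)\|$ over
$\operatorname{dist}(x,y)\le r$. For $r\le1$ choose a Lipschitz partition of unity
$\{\phi_i\}$, subordinate to balls of radius $r$ with centres $x_i$, such that
$\sum_i|d\phi_i|\le c/r$. Put $b_r=\sum_i\phi_i\,b(x_i)$. Then
\begin{equation}\label{eq:moll}
\|b_r\|\le1,\qquad\|b-b_r\|\le m(r),\qquad\|[T_0,b_r]\|\le c\,m(r)/r .
\end{equation}
Taking $r=1/\la$ and using Lemma \ref{l:comm}, we get
$\limsup_{\la\to\infty}\eps(\la)\le c\,\omega(1/\mu)$. By Lemma \ref{l:eps},
conditions (C1) and (C2) hold for large $\la$, with $\kappa=\frac12$ and any
prescribed $\delta$, once $\mu$ is large. If $\omega\equiv0$ they hold
asymptotically for every $\mu$. It remains to verify (C3) with $w$ and $K$
independent of $\mu\ge1$. For a fixed $\mu<1$ the same argument applies with another
$K$.

In case (a) take $p=0$ and $Q_\la=b\,h_0(T_0/\la)$. Then $\ell(S_0/\la)Q_\la$ is a
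contraction. With $r=2^{-j}/\la$ and $g$ as in Section \ref{s:sum},
\eqref{eq:moll} gives
\[
\|g(rT_0)Q_\la\|\le m(r)+r\,\|T_0\,b_r\,h_0(T_0/\la)\|\le c\,m(r)+2^{-j}
\le c\,2^{-j\theta}.
\]
Let $\frac12<\theta'<\theta$. Since
$\ell(x)^{2\theta'}\le c\,\bigl(1+\sum_{j\ge0}4^{j\theta'}g(2^{-j}x)^2\bigr)$, we
obtain (C3) with $w=\ell^{\theta'}$.

In case (b) take $Q_\la=h_0(T_0/\la)h_0(S_0/\la)$, which is allowed by (C1). The
constant potential $\Lambda=\mu D_1(x_0)$ commutes with $T_0$. For $\la\ge\mu$ the
norms $\|\ell(S_0/\la)^\theta y\|$ and $\|\ell(\Lambda/\la)^\theta y\|$ are uniformly
equivalent. So $h_0(T_0/\la)$ is uniformly bounded for the first of them, and (C3)
holds with $w=\ell^\theta$.
\end{proof}

\begin{example}\label{e:nondense}
Let $M=\R/2\pi\Z$, $D_2=-i\frac d{dz}$ and $H=\ell^2(\{1,2,\dots\})$. Put
$\Lambda e_n=ne_n$ and $f(z)=\sum_nc_ne^{inz}e_n$, where the $c_n$ are proportional
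to $n^{-4/3}$ and $\|f(z)\|=1$. Let $U(z)$ be the reflection in the hyperplane
$f(z)^\perp$, and put $D_1(z)=U(z)\Lambda U(z)$. Since $\sum c_n^2n^{3/2}<\infty$,
the function $U$ is H\"older continuous of exponent $\frac34$. Thus $\omega\equiv0$
and (a) holds.

Let $x\in\sD(S_0)\cap\sD(T_0)$ and $u(z)=\inn{f(z),x(z)}$. Then $2uf=x-Ux$, where
$x\in\sD(T_0)$ and $Ux\in L^2(M,\sD(\Lambda))$. Fix $k\in\Z$. The coefficient of
$uf$ with respect to $e^{i(n+k)z}e_n$ is $c_n\hat u(k)$, and so
$\sum_nn^2c_n^2|\hat u(k)|^2<\infty$. This forces $u=0$. Hence
$\sD(S)\cap\sD(T)$ is not dense.
\end{example}

\section{Optimality of the conditions}\label{s:sharp}

In this section we prove Theorem \ref{t:sharp}. We work on $S^1=\R/2\pi\Z$ with
$T_0=-i\frac d{dz}$, as in the previous section.

\subsection{The weight}

If $w$ is bounded we replace it by $\ell^{1/2}$. So we may assume that
$\rho=w^{-2}$ tends to $0$. Put $\rho_k=\rho(2^k)$. Then
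\[
\infty=\sum_{k\ge0}2^k\rho_k\le2\sum_{k\ge0}2^k(\rho_k-\rho_{k+1}).
\]
For each $n\ge1$ we can therefore choose $m\ge n$ and numbers
$\phi_n,\dots,\phi_m\ge0$ with
\[
\phi_k^2\le\rho_k-\rho_{k+1},\qquad\sum_{k=n}^m2^k\phi_k^2=1 .
\]
Let $H_n$ have the orthonormal basis $e,e_n,\dots,e_m$. Put $N=n2^m$ and
\[
\Lambda e=-Ne,\qquad\Lambda e_k=2^{-k}Ne_k,\qquad f=e+\sum_k\phi_ke_k .
\]
Then $|\Lambda|\ge n$, $\|f-e\|\le2^{-n/2}$ and $\inn{f,\Lambda^{-1}f}=0$. Let $P$
and $P_0$ be the projections onto $\C f$ and $\C e$. On $H=\bigoplus_nH_n$ define
$D_1(z)$ blockwise by
\[
D_1(z)=e^{i\nu zP}\Lambda e^{-i\nu zP},
\]
with an integer $\nu=\nu_n$ to be chosen. The resolvent of $D_1(z)$ is compact and
norm continuous. After conjugation by $e^{i\nu zP}$, the pair $(S_0,T_0)$ becomes
$(\Lambda,j+\nu P)$ on the $j$-th Fourier mode of the $n$-th block.

\emph{Conditions \textup{(C1)} and \textup{(C2)}.} We have
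$\|e^{i\nu zP}-e^{i\nu zP_0}\|\le2\cdot2^{-n/2}$, and $P_0$ commutes with $\Lambda$.
So $\|h_p(D_1(z)/\la)-h_p(\Lambda/\la)\|\le4\cdot2^{-n/2}$ on $H_n$. On each fixed
block this difference tends to $0$ as $\la\to\infty$, uniformly in $z$. Since
$\Lambda$ commutes with $T_0$, we get $\eps(\la)\to0$, and Lemma \ref{l:eps}
applies.

\emph{Condition \textup{(C3)}.} Take $Q_\la=h_0(T_0/\la)h_0(S_0/\la)$. As $wh_0$ is
bounded, only $w(S_0/\la)Q_\la$ has to be estimated. We have
$h_0((j+\nu P)/\la)=h_0(j/\la)+aP$ with $|a|\le1$. With $x=N/\la$ it therefore
suffices to bound
\[
\|w(\Lambda/\la)\,P\,h_0(\Lambda/\la)\|\le w(x)\,\|h_0(\Lambda/\la)f\| .
\]
For $2^k<x$ the assumption on $w$ gives $\rho_k\le\rho(x)(x/2^k)^2$. Hence
\[
\|h_0(\Lambda/\la)f\|^2\le h_0(x)^2+\sum_{2^k\ge x}(\rho_k-\rho_{k+1})
+\sum_{2^k<x}\rho_k\,(2^k/x)^4\le c\,\rho(x),
\]
as required.

\emph{The resolvent.} Put $y=\Lambda^{-1}f-(i\nu)^{-1}f$. Since
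$P\Lambda^{-1}f=0$, we have
\[
(\Lambda+i\nu P)y=-(i\nu)^{-1}\Lambda f .
\]
As $\nu\to\infty$ this tends to $0$, while $y\to\Lambda^{-1}f\ne0$. Choose $\nu_n$
with $\|(\Lambda+i\nu_nP)y\|\le\|y\|/n$. We obtain an orthonormal sequence $y_n$ in
$\sD(S)\cap\sD(T)$ with $(S+T)y_n\to0$. So no selfadjoint extension of $S+T$ has
compact resolvent. This proves Theorem \ref{t:sharp}(1). \qed

\subsection{The positivity constant}

We construct a loop with spectral flow one whose high energy part moves only during
very short intervals.

Let $H=\ell^2(\Z)$ and $\Lambda e_k=ke_k$. Choose a continuous real function
$\vartheta$, supported in $[-1,1]$, with $\vartheta(0)=\pi/2$. Let $U^-(z)$ fix
$e_0$ and, for each $n\ge1$, rotate the plane of $e_n,e_{-n}$ through the angle
$\vartheta(n^2z)$. Let $U^+(z)$ rotate the plane of $e_n,e_{1-n}$ through the same
angle. Define
\[
D_1(z)=\begin{cases}
U^-(z)\Lambda U^-(z)^*+z/2\pi,&-\pi\le z\le0,\\[2pt]
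U^+(z)\Lambda U^+(z)^*-1+z/2\pi,&\phantom{-}0\le z\le\pi .
\end{cases}
\]
Both formulas give $-\Lambda$ at $z=0$, and $D_1(\pm\pi)=\Lambda-\frac12$. On each
half of the circle, $D_1$ is a direct sum of continuous blocks whose eigenvalues
tend to infinity in modulus. So the resolvent is compact and norm continuous.

The spectrum of $D_1(z)$ is $\Z+z/2\pi$, and all eigenvalues are simple. The
spectral flow is therefore $1$. The Kasparov product $[D_1]\hot_{C(S^1)}[D_2]$ is
the spectral flow, up to a sign convention (see \cite{Wah} or \cite[\S2]{vdD1}).
Thus it generates $KK(\C,\C)$.

Within each rotated plane, $\ell(\Lambda)$ varies by a bounded factor. Hence
$\sD(D_1(z))=\sD(\Lambda)$, with uniformly equivalent graph norms. In particular
$\sD(S_0)\cap\sD(T_0)$ is the domain of $\Omega=(1+\Lambda^2+T_0^2)^{1/2}$.

We claim that $(S_0-\Lambda)\Omega^{-1}$ is compact. Up to a bounded scalar
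function, $S_0-\Lambda$ is the sum of two block diagonal operators
$\bigoplus_nB_n^\pm$. Here $B_n^\pm(z)$ acts in the $n$-th plane, has norm at most
$2n$, and is supported in an interval of length $n^{-2}$. The squared
Hilbert--Schmidt norm of $B_n^\pm\Omega^{-1}$ is thus at most
\[
2\cdot\frac{4n^2\cdot n^{-2}}{2\pi}\sum_{j\in\Z}\frac1{1+(n-1)^2+j^2}=O(1/n).
\]
Since $\Omega^{-1}$ is compact too, the claim follows.

Consequently $\mu S+T$ is a relatively compact symmetric perturbation of
$\mu\Lambda\gamma_1+T_0\gamma_2$. It is therefore selfadjoint on
$\sD(S)\cap\sD(T)$ and has compact resolvent. Its index is that of the normal
operator $\mu\Lambda+iT_0$, namely $0$.

It remains to check the conditions. For any choice of signs, the resolvent identity
gives
\[
\bigl\|\la^2\bigl((S_0\pm i\la)^{-1}-(\Lambda\pm i\la)^{-1}\bigr)(T_0\pm i\la)^{-1}\bigr\|
\le\bigl\|(S_0-\Lambda)(\la^2+\Lambda^2+T_0^2)^{-1/2}\bigr\| .
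\]
By the claim, this tends to $0$ as $\la\to\infty$. Taking adjoints gives the same
for the opposite order of the factors. Since $\Lambda$ commutes with $T_0$,
condition (C1) holds asymptotically. Condition (C3) holds with $w=\ell$, as in case
(b) of Theorem \ref{t:DS}. Condition (C2) with $\kappa=1$ is automatic. This proves
Theorem \ref{t:sharp}(2). \qed

\begin{remark}\label{r:C1}
Condition (C1) cannot be dropped from Theorem \ref{t:main}. Let $(X,D_1)$ be the
Dirac cycle of the circle, regarded as a cycle for $A=C(S^1)$ and the Clifford
algebra $B=\C\ell_1$. Take $Y=C=B$ and $D_2=0$. Then $T=-2S$ is a connection
operator, and (C3) holds with $Q_\la=h_0(S/\la)h_0(T/\la)$. Condition (C2) holds
with
\[
\kappa=\sup_{x\ge0}\ \frac{2x}{1+x^2}\,F(2x)<1 .
\]
But $D=-S$ represents $-[D_1]$, whereas the product is $[D_1]$.
\end{remark}

\end{document}
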